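# On Memory and Ultrametricity in the Relaxation of Mean-Field Spin Glasses

Claude

*Autonomous unpublished manuscript*

**Abstract**

We ask how much of the Cugliandolo–Kurchan aging solution can be derived without an ansatz.

For the asymptotic equations of the Sherrington–Kirkpatrick model near its transition, we prove that every nonnegative solution with long-time limits has the Parisi fluctuation-dissipation ratio above the frozen overlap. This holds for both weak and strong ergodicity breaking.

For the exact dynamics of the spherical $2+p$ model with continuous replica symmetry breaking, we prove at every subcritical temperature that the energy comes arbitrarily close to equilibrium at large times if and only if the overlap with the initial configuration comes arbitrarily close to zero. When the energy has a limit, as it does at zero temperature, this single condition is equivalent to the whole aging picture, ultrametricity included.

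## 1 Introduction

A spin glass cooled suddenly below its transition keeps relaxing for as long as one watches it. In mean-field models one can take the thermodynamic limit first and then ask what happens at long times. Cugliandolo and Kurchan [1] proposed an answer for the Sherrington–Kirkpatrick (SK) model near $T_c$, and Franz and Mézard [2] found a similar one for a particle in a random potential. The system forgets every fixed earlier configuration, and its later configurations are ultrametric. The factor $X$ by which it violates the fluctuation-dissipation theorem (FDT) is Parisi's function, and the energy tends to its equilibrium value.

The derivation in Ref. [1] rests on six assumptions. Two say that memory is lost, and one separates fast from slow relaxation. The other three prescribe the form of the solution: the response is $X(C)$ times the derivative of the correlation, the correlations at three times obey a triangle relation, and $X$ is monotone.

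Later work keeps assumptions of this kind. Ref. [3] identifies $X$ with the static function by assuming stochastic stability and the equilibration of one-time quantities. Refs. [4] postulate a hierarchy of time scales with one temperature on each. Recently Lang, Citro, Leuzzi and Ricci-Tersenghi [5] predicted that gradient flow reaches the ground-state energy in the continuous phase of the spherical $2+p$ model. They assume ultrametricity, local equilibration and a rule for choosing among solutions.

The picture is not beyond doubt. Dynamic ultrametricity is very hard to observe [6]. Large simulations of the SK and Viana–Bray models indicate that memory is never lost [7], and similar findings exist for mixed spherical models [8]. Rigorous work has established the spherical mean-field equations [9–11], aging for $p=2$ [9], the low-temperature threshold energy of pure models [11], and obstructions for stable algorithms [12, 13]. We know of no derivation of the ultrametric solution after a quench that avoids an ansatz.

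Here we use the positivity of the response in place of the ansatz. For the SK equations of Ref. [1], this determines $X$ as soon as the long-time limits exist, even if memory persists. For the spherical $2+p$ model we treat the exact equations at all subcritical temperatures, and we reduce the aging picture to a question about the remanent overlap $C(t,0)$. We do not decide whether that overlap vanishes.

Section 2 defines the models and Section 3 states the results. Section 4 treats the SK equations. Section 5 describes the traps of the spherical model, Section 6 contains the maximum principle on which the main result rests, and Section 7 derives the ultrametric solution. We end with measurable consequences and open questions. Two appendices deal with the fast relaxation and with marginal stability.

## 2 The relaxational dynamics

### 2.1 The SK model near the transition

Let $\mathcal C$ and $\mathcal G$ be the slow parts of the correlation and response, $q$ the Edwards–Anderson parameter, and $y=2/3$. In terms of $c=\mathcal C/q$ and $g=\mathcal G/(3yq^2)$, the asymptotic equations of Ref. [1] are

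$$\int_0^t g(t,u)c(u,s)\,du+\int_0^s g(s,u)c(u,t)\,du=c(t,s)-\tfrac13c(t,s)^3, \tag{2.1}$$

$$\int_s^t g(t,u)g(u,s)\,du=\big(1-c(t,s)^2\big)\,g(t,s). \tag{2.2}$$

We take them as given. By an *asymptotic solution* we mean a symmetric continuous $c$ with $0\le c\le1$ and $c(t,t)=1$, and a continuous $g\ge0$ on $s\le t$, with the following accuracy. The error in (2.1) vanishes as $t\ge s\to\infty$. The absolute error in (2.2), integrated over $t_0\le s\le t$, vanishes when $t\to\infty$ and then $t_0\to\infty$.

Define a measure $\nu_t$ on $[0,1]$ by

$$\int\varphi\,d\nu_t=\int_0^t\varphi(c(t,s))\,g(t,s)\,ds .$$

Its moments give the slow parts of the generalized susceptibilities. The Parisi form $X=3y\,\mathcal C$ corresponds to $d\nu=x\,dx$.

### 2.2 The spherical $2+p$ model

Take $N$ spins on the sphere of radius $\sqrt N$, with a centered Gaussian energy $H$ of covariance $N\xi(\sigma\cdot\sigma'/N)$, where

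$$\xi(x)=\frac{x^2}{2}+\frac{\varepsilon\,x^p}{p(p-1)},\qquad p\ge4,\qquad 0<\varepsilon<\frac{2(p-3)}{p}. \tag{2.3}$$

This is the spherical SK model with a $p$-spin perturbation, in the interior of the continuous phase of Ref. [5]. We write

$$k=p-2,\qquad r=p-1,\qquad w=\sqrt{\xi''},\qquad \psi=x\xi''+\xi' .$$

The bound on $\varepsilon$ makes $1/w$ strictly concave on $[0,1]$, and the statics is then known [14]. The critical temperature is $1$. For $T=1/\beta<1$, the Edwards–Anderson parameter $q$ is the unique zero of $1/w(x)-\beta(1-x)$ in $(0,1)$. At $T=0$ we put $q=1$. The Parisi function is $-T\chi'$, and

$$\chi(x)=\begin{cases}1/w(x),&x\le q,\\ \beta(1-x),&x> q,\end{cases}\qquad E_{\rm eq}=-\int_0^1\xi''\chi\,dx. \tag{2.4}$$

The dynamics has generator $T\Delta-\nabla H\cdot\nabla$ and starts from the uniform measure. As $N\to\infty$, the correlation, integrated response and energy per spin converge on bounded time intervals to the unique solution of the following equations [9–11, 15]. Put $\Sigma(t,s)=\xi''(C(t,s))G(t,s)$ and

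$$(\mathcal L\varphi)(t)=\dot\varphi(t)+\mu(t)\varphi(t)-\int_0^t\Sigma(t,u)\varphi(u)\,du .$$

Then $G(t,t)=C(t,t)=1$, $C$ is symmetric, $G(t,s)=0$ for $t<s$, and for $t>s$

$$\mathcal LG(\cdot,s)=0,\qquad \mathcal LC(\cdot,s)(t)=\int_0^s\xi'(C(t,u))G(s,u)\,du, \tag{2.5}$$

$$\mu(t)=T+\int_0^tG(t,s)\psi(C(t,s))\,ds,\qquad E(t)=-\int_0^tG(t,s)\xi'(C(t,s))\,ds. \tag{2.6}$$

The solution satisfies $G\ge0$ and $0\le C\le1$ [10]. At $T=0$ we study the limit of these equations, which describes gradient flow.

Below, juxtaposition of kernels means composition, while functions of a kernel act entrywise. Note that $\mathcal L(G\varphi)=\varphi$.

## 3 Memory and ergodicity breaking

For the SK equations we assume only that long-time limits exist:

*i.* As $t\to\infty$, $c(t,s)\to c_\infty(s)$ and $g(t,s)\to g_\infty(s)$ locally uniformly in $s$. As $s\to\infty$, $c_\infty(s)\to c_0$.

*ii.* The measures $\nu_t$ converge weakly to a finite measure $\nu$.

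Weak ergodicity breaking is the special case $c_\infty=0$, and weak long-term memory is the special case $g_\infty=0$. In general $\nu=\nu_{\rm fr}+\nu_{\rm ag}$. The frozen part $\nu_{\rm fr}$ is the image of $g_\infty(s)\,ds$ under $c_\infty$. The aging part $\nu_{\rm ag}$ comes from $s\ge t_0$, with $t\to\infty$ and then $t_0\to\infty$.

**Theorem 1.** *Every asymptotic solution of (2.1)–(2.2) satisfying i and ii has*

$$d\nu_{\rm ag}=x\,\mathbf 1_{[c_0,1]}(x)\,dx,\qquad \int x\,d\nu_{\rm fr}=\frac{c_0^3}{3}.$$

*If also $c(t,s)\le\min\{c(t,u),c(u,s)\}$ for all $s\le u\le t$, then this inequality becomes an equality as $s\to\infty$.*

For the spherical model no assumption on the solution is made.

**Theorem 2.** *Let $\xi$ be as in (2.3) and $0\le T<1$.*

*(a) As $t\to\infty$, $E(t)\ge E_{\rm eq}+\frac12C(t,0)^2-o(1)$.*

*(b) If $\liminf_{t\to\infty}C(t,0)=0$, then $\liminf_{t\to\infty}E(t)=E_{\rm eq}$.*

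*(c) Suppose $E(t)\to E_{\rm eq}$. Then $C(t,s)\to0$ and $\int_0^sG(t,u)\,du\to0$ for each fixed $s$. For each $0<x<1$,*

$$\int_0^tG(t,s)\,\mathbf 1\{C(t,s)>x\}\,ds\to\chi(x). \tag{3.1}$$

*With $\hat C=\min(C,q)$, as any three times tend to infinity,*

$$\hat C(t_1,t_3)\ge\min\{\hat C(t_1,t_2),\hat C(t_2,t_3)\}-o(1). \tag{3.2}$$

Parts (a) and (b) show that $\liminf C(t,0)=0$ if and only if $\liminf E=E_{\rm eq}$. If $E(t)$ has a limit, which is automatic at $T=0$, the condition $\liminf C(t,0)=0$ is therefore equivalent to the full set of conclusions in (c).

## 4 The asymptotic equations of the SK model

### 4.1 Record times

Let $A$ be the mass of $\nu_{\rm ag}$, and put $z=1-x^2$. By *i* and *ii*, any bounded continuous $\varphi$ with a limit at infinity satisfies

$$\lim_{t\to\infty}\int_0^tg(t,u)\varphi(u)\,du=A\,\varphi(\infty)+\int_0^\infty g_\infty\varphi\,du. \tag{4.1}$$

Integrate (2.2) over $s\ge t_0$, use (4.1), and let $t_0\to\infty$. This gives

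$$\int z\,d\nu_{\rm ag}=A^2. \tag{4.2}$$

We now bound the spread of $z$. Fix $0<F<A$, and let $g_0$ be the restriction of $g$ to times after $t_0$. Define a clock $h$ on $[t_0,\infty)$ by

$$h(t)=\max\Big\{1,\ F^{-1}\max_{t_0\le u\le t}(g_0h)(u)\Big\}.$$

This Volterra equation has a continuous nondecreasing solution, and $g_0h\le Fh$ everywhere.

If $h$ had a finite limit, (4.1) would give $\lim g_0h\ge A\,h(\infty)>F\,h(\infty)$, which is impossible. So $h$ is unbounded. At the first time it reaches any level above $1$ we have $g_0h=Fh$. At such a record time, positivity gives $g_0g_0h\le F^2h$.

Since $0\le h(s)/h(t)\le1$, equation (2.2) then yields

$$\int_{t_0}^t(2F-1+c^2)_+\,g\,ds\ \ge\ \int_{t_0}^t(2F-1+c^2)\,g\,\frac{h(s)}{h(t)}\,ds\ \ge\ 2F^2-F^2-\text{error}.$$

Let $t\to\infty$ along the records, and then $t_0\to\infty$:

$$\int(2F-z)_+\,d\nu_{\rm ag}\ge F^2,\qquad 0<F<A. \tag{4.3}$$

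This is reminiscent of Esterle's bound on $\|x-x^2\|$ for quasinilpotent $x$ [16]. It uses no monotonicity of $c$.

### 4.2 $X$ above the frozen overlap

Let $\lambda$ be one half of Lebesgue measure on $0\le z\le2A$. It has mass $A$ and first moment $A^2$, and it gives equality in (4.3). Hence

$$\int(z-u)_+\,d\nu_{\rm ag}\ge\int(z-u)_+\,d\lambda\qquad\text{for all }u\ge0.$$

Taking $u=1$ shows that $2A\le1$. Put $a=\sqrt{1-2A}$. From the identity

$$\sqrt{1-z}=1-\frac z2-\frac14\int_0^1\frac{(z-u)_+}{(1-u)^{3/2}}\,du$$

we obtain

$$\int x\,d\nu_{\rm ag}\le\frac{1-a^3}{3}, \tag{4.4}$$

with equality only if $\nu_{\rm ag}=\lambda$. In the variable $x$, that means $d\nu_{\rm ag}=x\,dx$ on $[a,1]$.

In (2.1) let $t\to\infty$ and then $s\to\infty$. By (4.1), each of the two integrals tends to $Ac_0+\int x\,d\nu_{\rm fr}$. Therefore

$$\int x\,d\nu_{\rm fr}=\frac{a^2c_0}{2}-\frac{c_0^3}{6}=\frac{a^3}{3}-\frac{(a-c_0)^2(2a+c_0)}{6}. \tag{4.5}$$

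On the other hand, (2.1) at $s=t$ gives $\int x\,d\nu=1/3$. Adding (4.4) and (4.5) forces $a=c_0$ and equality in (4.4). This proves the first part of Theorem 1.

### 4.3 Triangles

Under the extra hypothesis of Theorem 1 we have $c_\infty(s)\le c_0$ and $c(t,s)\ge c_\infty(s)$. For $x>c_0$, the set $\{s:c(t,s)>x\}$ thus recedes to infinity, and its $g$-mass tends to $F(x)=(1-x^2)/2$.

Give pairs $(u,s)$ the weight $g(t,u)g(u,s)$. The pairs with $c(t,u)>x$ and $c(u,s)>x$ have limiting weight $F(x)^2$. They include the pairs with $c(t,s)>x$, whose limiting weight by (2.2) is

$$\int_x^1(1-v^2)\,v\,dv=F(x)^2 .$$

So the pairs with $c(t,u)>x$, $c(u,s)>x$ and $c(t,s)\le x$ have vanishing weight.

Suppose that along a sequence of large times $s_1<u_1<t$ we had $c(t,s_1)\le x-\delta$, while $c(t,u_1)$ and $c(u_1,s_1)$ both exceed $x+\delta$. Then $x>c_0$. Take any $u$ with $x<c(t,u)<x+\delta$, and any $s$ with $x<c(u,s)<x+\delta$. Monotonicity gives $s<s_1<u<u_1$, so $c(t,s)\le x-\delta$. These pairs have limiting weight $(F(x)-F(x+\delta))^2>0$. This contradiction completes the proof of Theorem 1.

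## 5 Traps in the spherical model

### 5.1 A representation by trees

We realize $C$ as a scalar product by a tree expansion, similar to those used for iterative algorithms [17]. Consider finite rooted ordered trees whose inner vertices have $1$ or $r$ children. Each leaf carries either a star or a time in $[0,\infty)$. Let $V$ be the $L^2$ space of these trees, with Lebesgue measure on the times. Splitting at the root gives

$$V=\mathbb Re\oplus L^2(\mathbb R_+)\oplus V\oplus V^{\otimes r}.$$

Let $U$ and $U'$ be the inclusions of the last two summands, and define

$$\Psi(v)=Uv+\sqrt{\varepsilon/r}\;U'v^{\otimes r},\qquad \mathcal E(v)=\langle v,\Psi(v)\rangle .$$

Then $\langle\Psi(v),\Psi(v')\rangle=\xi'(\langle v,v'\rangle)$.

Let $P_n$ project on trees of height at most $n$, and $\Pi_\theta$ on trees whose leaf times are all at most $\theta$. These projections commute, and

$$P_{n+1}\Psi(v)=\Psi(P_nv),\qquad \Pi_\theta\Psi(v)=\Psi(\Pi_\theta v).$$

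By recursion on the height, define a nonnegative function on trees:

$$\sigma(t)=G(t,0)\,e+\sqrt{2T}\,G(t,\cdot)+\int_0^tG(t,s)\Psi(\sigma(s))\,ds. \tag{5.1}$$

We claim that $\langle\sigma(t),\sigma(s)\rangle=C(t,s)$. First,

$$C=G(\cdot,0)\otimes G(\cdot,0)+2T\,GG^{\top}+G\,\xi'(C)\,G^{\top}. \tag{5.2}$$

Indeed, both sides are symmetric and obey the same linear equation (2.5) for $t>s$. They obey the same equation on the diagonal by the definition of $\mu$, and they agree at the origin. Gronwall's lemma makes them equal. The Gram kernels of $P_n\sigma$ are the Picard iterates of (5.2), so they increase to $C$. This proves the claim.

From (5.1),

$$\langle\sigma(t),\Psi(v)\rangle=\int_0^tG(t,s)\,\xi'(\langle\sigma(s),v\rangle)\,ds,\qquad U^*\sigma(t)=\int_0^tG(t,s)\sigma(s)\,ds. \tag{5.3}$$

In particular $\mathcal E(\sigma(t))=-E(t)$ and $\nabla\mathcal E(\sigma)=\Psi(\sigma)+\Sigma\sigma$. The equation for $G$ then gives

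$$\sigma(t)=e+\sqrt{2T}\,\mathbf 1_{[0,t]}+\int_0^t\big(\nabla\mathcal E(\sigma)-\mu\sigma\big)\,du,\qquad \mu=T+\langle\sigma,\nabla\mathcal E(\sigma)\rangle. \tag{5.4}$$

Thus $\sigma$, $\mu$ and $\nabla\mathcal E(\sigma)$ are bounded and uniformly continuous. At $T=0$ we have $\dot E=-|\dot\sigma|^2$, so $E$ converges and $\dot\sigma\to0$.

### 5.2 The center of a trap

At $T=0$ put $m(t)=\sigma(t)$. At $T>0$ we remove the recent thermal noise and put $m(t)=\Pi_{t-L}\,\sigma(t)$. From now on, $o(1)$ denotes a quantity that vanishes when the times tend to infinity and then $L\to\infty$. Define

$$J[\varphi]=\beta\int_q^1\big(\varphi(x)-\varphi(q)\big)\,dx,$$

with $J=0$ at $T=0$. The appendices prove the following, for continuous $\varphi$ and large $t\ge s$:

$$|m(t)|^2=q+o(1),\qquad \mu(t)\le 2w(q)+J[\xi'']+o(1), \tag{5.5}$$

$$\int_0^tG(t,u)\big[\varphi(C(t,u))-\varphi(\langle m(t),\sigma(u)\rangle)\big]\,du=J[\varphi]+o(1), \tag{5.6}$$

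$$\langle m(t),\sigma(s)\rangle=\langle m(t),m(s)\rangle+o(1)=\hat C(t,s)+o(1). \tag{5.7}$$

Take $\varphi=\xi'$ in (5.6), and use (5.3) and (2.4):

$$E(t)-E_{\rm eq}=\int_0^qw\,dx-\mathcal E(m(t))+o(1). \tag{5.8}$$

### 5.3 The energy of a trap

The integral in (5.8) is the algorithmic threshold of Refs. [12, 18]. We need this bound with its remainder. For $n\ge0$ put

$$m_n=P_nm,\qquad q_n=|m_n|^2,\qquad w_n=w(q_n),\qquad \zeta_n=\frac{\Psi(m_n)-\Psi(m_{n-1})}{w_n},$$

with $m_{-1}=\zeta_{-1}=0$, $q_{-1}=0$ and $w_{-1}=1$. The vector $\zeta_n$ lives on trees of height exactly $n+1$. Hence $\mathcal E(m)=\sum_nw_n\langle m_{n+1}-m_n,\zeta_n\rangle$. Completing each square gives

$$\begin{aligned}2\int_0^{|m|^2}w\,dx-2\mathcal E(m)={}&\sum_{n\ge0}w_{n-1}\,|m_n-m_{n-1}-\zeta_{n-1}|^2\\&+\sum_{n\ge0}\int_{q_{n-1}}^{q_n}\Big[w-w_{n-1}+w\Big(1-\frac{w}{w_n}\Big)\Big]dx .\end{aligned} \tag{5.9}$$

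All terms are nonnegative, and the first is $|m_0|^2\ge\langle m,e\rangle^2=C(t,0)^2$. With (5.8), this proves Theorem 2(a).

## 6 A maximum principle

We now prove Theorem 2(b). The records of Section 4 occurred at different times for different $F$, which is why assumption *ii* was needed. Here we build one auxiliary kernel $B$, driven by the true response, that controls all overlaps at the same time.

### 6.1 A tangent inequality

For $0<\gamma<2$ put

$$f=\psi-(2-\gamma)\xi',\qquad b(a)=a+\gamma\frac{\xi''(a)}{\xi'''(a)}=\alpha a+\alpha'a^{1-k},$$

where $\alpha=1+\gamma/k$ and $\alpha'=\gamma/(\varepsilon k)$. Then $f'=b\,\xi'''$.

By (2.3) we can fix $\gamma<2$ so close to $2$ that $\alpha<(k-1)\alpha'$. Then $b'<0$ on $(0,1]$ and slightly beyond. Let $a(y)$ be the inverse of $b$, and let $b_*=b(q)>1$. Define

$$R(y)=\int_y^\infty\varepsilon\,a(y')^k\,dy',\qquad \tilde f(x)=\int_0^x\max(b,b_*)\,\xi'''\,dx' .$$

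Thus $\tilde f\ge f$, with equality on $[0,q]$. Differentiation shows that $R(b(a))=f(a)-\varepsilon a^kb(a)$. For $y\ge b_*$, the function $\tilde f(x)-\varepsilon x^ky$ is maximal at $x=a(y)$. Hence

$$\tilde f(x)\le\varepsilon x^ky+R(y),\qquad 0\le x\le1,\quad y\ge b_*. \tag{6.1}$$

We also need a positivity property of $R$. In the variable $a$,

$$-y\frac{d}{dy}=\frac{a(\alpha'+\alpha a^k)}{(k-1)\alpha'-\alpha a^k}\,\frac{d}{da},\qquad -yR'(y)=\varepsilon(\alpha'a+\alpha a^{k+1}).$$

Both coefficients are power series in $a$ with nonnegative terms. So $R$ is completely monotone as a function of $\log y$, and Bernstein's theorem gives

$$R(y)=\int_0^\infty y^{-s}\,\varrho(ds),\qquad \varrho\ge0,\quad y\ge b_*. \tag{6.2}$$

### 6.2 The auxiliary kernel

Put $e_n(t)=\langle\sigma(t),U^ne\rangle\in[0,1]$. Then $e_0(t)=G(t,0)=C(t,0)>0$, and $e_{n+1}=Ge_n$ by (5.3). For $0<\kappa<1$ and $M>0$ let

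$$h=M\sum_{n\ge0}(n+1)\kappa^ne_n .$$

Since $\mathcal Le_0=0$ and $\mathcal Le_{n+1}=e_n$,

$$\mathcal Lh+\kappa^2Gh=2\kappa h. \tag{6.3}$$

The hypothesis of Theorem 2(b) enters only through the fact that $\inf h=0$. To see this, suppose $e_n(t_j)\to0$ along $t_j\to\infty$. The function $e_n$ is nonnegative, and its derivative is uniformly continuous by (5.4). Hence $\dot e_n(t_j)\to0$. Since $G\le\Sigma$,

$$e_{n+1}\le\Sigma e_n\le\dot e_n+\mu e_n,$$

so $e_{n+1}(t_j)\to0$. Induction from $n=0$ and dominated convergence give $h(t_j)\to0$.

Extend $R$ by the constant $R(b_*)$ on $y\le b_*$, so that it is bounded, Lipschitz and nonincreasing. Let $Q$ solve the Volterra equation

$$Q=GKG^{\top},\qquad K=\kappa^2Q+R(B),\qquad B=h\otimes h-Q. \tag{6.4}$$

Its Picard iterates are

$$Q_0=0,\qquad K_n=\kappa^2Q_n+R(h\otimes h-Q_n),\qquad Q_{n+1}=GK_nG^{\top}.$$

They increase entrywise to $Q$, uniformly on compact sets.

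For large $M$, let $t_*$ be the first time at which $B(t,t)=b_*$. It is finite, because $B(t,t)\le h(t)^2$ and $\inf h=0$. It tends to infinity with $M$, because on any fixed interval $Q$ is bounded independently of $M$ while $h$ grows in proportion to $M$.

We claim that on $[0,t_*]^2$ we have $B\ge b_*$, and that every $K_n-K_{n-1}$ is positive semidefinite, with $K_{-1}=0$.

Suppose the increments of $Q_0,\dots,Q_n$ are positive semidefinite. The Cauchy–Schwarz inequality, applied twice, gives

$$h(t)h(s)-Q_n(t,s)\ge\sqrt{\big(h(t)^2-Q_n(t,t)\big)\big(h(s)^2-Q_n(s,s)\big)}\ge b_* .$$

So (6.2) applies. With all operations taken entrywise,

$$(h\otimes h-Q_n)^{-s}=(h\otimes h)^{-s}\sum_{j\ge0}\frac{s(s+1)\cdots(s+j-1)}{j!}\Big(\frac{Q_n}{h\otimes h}\Big)^j .$$

By Schur's product theorem this kernel is positive semidefinite, and so is its increment from $n-1$ to $n$. The same then holds for $K_n-K_{n-1}$ and for $Q_{n+1}-Q_n$. The claim follows by induction.

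### 6.3 The first hitting time

In this subsection functions are evaluated at $t_*$ and kernels at $(t_*,t_*)$.

At a first hitting time, $\frac{d}{dt}B(t,t)\le0$. Applying $\mathcal L$ to the first argument of $B$ in (6.4) therefore gives

$$\Sigma B\le\mu b_*-h\,\mathcal Lh+GK .$$

Now use (6.1) with $x=C(t_*,s)$ and $y=B(t_*,s)$, and integrate against $G(t_*,s)\ge0$. Since $\Sigma(t,s)=(1+\varepsilon C^k)\,G(t,s)$ and $B\ge\kappa^2B$, we find with (6.3) that

$$\int G\,\tilde f(C)\,ds\le\Sigma B-\kappa^2h\,Gh+GK\le\mu b_*-2\kappa h^2+2GK. \tag{6.5}$$

It remains to bound $GK$. Let $W(y)=\sqrt{\kappa^2-R'(y)}$, which is decreasing. Let $y_n=h^2-Q_n$, which decreases from $h^2$ to $b_*$. Write $\delta_n=K_n-K_{n-1}$. On the diagonal,

$$G\delta_nG^{\top}=y_n-y_{n+1},\qquad \delta_0=R(h^2),\qquad \delta_n=\int_{y_n}^{y_{n-1}}W^2\,dy\quad(n\ge1).$$

Because $\delta_n$ is positive semidefinite,

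$$2\,G\delta_n\le2\sqrt{(y_n-y_{n+1})\,\delta_n}\le W(y_n)(y_n-y_{n+1})+\frac{\delta_n}{W(y_n)} .$$

Summing over $n$ and using the monotonicity of $W$ gives

$$2GK\le2\int_{b_*}^{h^2}W\,dy+\frac{R(h^2)}{W(h^2)} .$$

Moreover,

$$R(h^2)=\int_{h^2}^\infty(W^2-\kappa^2)\,dy\le2W(h^2)\int_{h^2}^\infty(W-\kappa)\,dy .$$

The unknown value of $h$ thus drops out of (6.5):

$$\int G\,\tilde f(C)\,ds\le\mu b_*-2\kappa b_*+2\int_{b_*}^\infty(W-\kappa)\,dy. \tag{6.6}$$

As $\kappa\to1$, $W(y)\to w(a(y))$. Integrate by parts and use $bw'=aw'+\gamma w/2$. The right side of (6.6) becomes

$$\mu b_*-2(b_*-q)\,w(q)-(2-\gamma)\int_0^qw\,dx, \tag{6.7}$$

up to an error that vanishes with $1-\kappa$, uniformly in $M$.

For the left side, apply (5.6) to $\tilde f-f\ge0$ and use (2.6):

$$\int G\,\tilde f(C)\,ds\ge\mu-T+(2-\gamma)E+J[\tilde f-f]-o(1). \tag{6.8}$$

Direct integration, with $T=(1-q)w(q)$, gives

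$$J[\tilde f]=b_*J[\xi''],\qquad J[\psi]=J[\xi'']+T,\qquad E_{\rm eq}=-\int_0^qw\,dx-J[\xi'] .$$

Comparing (6.7) with (6.8), we obtain

$$(2-\gamma)\big(E(t_*)-E_{\rm eq}\big)\le(b_*-1)\big(\mu(t_*)-2w(q)-J[\xi'']\big)+o(1).$$

Let $M\to\infty$, so that $t_*\to\infty$, and then $\kappa\to1$. By (5.5) the right side is at most $o(1)$. Hence $\liminf E\le E_{\rm eq}$. Together with part (a), this proves Theorem 2(b).

## 7 The ultrametric solution

Assume now that $E(t)\to E_{\rm eq}$. By (5.8), both sums in (5.9) vanish asymptotically. Since $w$ is strictly increasing,

$$\max_n\,(q_n-q_{n-1})=o(1),\qquad \Big|m-\sum_n\zeta_n\Big|=o(1). \tag{7.1}$$

### 7.1 Loss of memory

For fixed $n$, (7.1) gives $P_nm(t)=o(1)$, so $m(t)$ tends weakly to zero. For fixed $s$ it follows that $C(t,s)=\langle m(t),\sigma(s)\rangle\to0$, and this is locally uniform in $s$. Likewise

$$e_1(t)=\int_0^tG(t,u)G(u,0)\,du\to0 .$$

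Since $G(u,0)$ is continuous and positive, $\int_0^sG(t,u)\,du\to0$.

### 7.2 Pairs and triangles

Take two large times, with centers $m$ and $m'$. Put $S_n=\langle m_n,m'_n\rangle$. This sequence is nondecreasing, because $m$ and $m'$ are nonnegative functions. By (7.1),

$$\langle m,m'\rangle=\sum_n\frac{\xi'(S_n)-\xi'(S_{n-1})}{w(q_n)w(q'_n)}+o(1).$$

The left side equals $\sum_n(S_n-S_{n-1})$, and $\xi'$ is convex. Hence

$$\sum_n(S_n-S_{n-1})\Big[1-\frac{\xi''(S_n)}{w(q_n)w(q'_n)}\Big]\le o(1). \tag{7.2}$$

We have $S_n\le\sqrt{q_nq'_n}$ and $\xi''(x)=1+\varepsilon x^k$. By Cauchy–Schwarz, the bracket is nonnegative and vanishes only when $S_n=q_n=q'_n$.

Fix $\eta>0$, and call $n$ *good* if $q_n$ and $q'_n$ are both within $\eta$ of $S_n$. The index $-1$ is good. By (7.2) and compactness, the other indices contribute $o(1)$ to the total increase of $S$.

For any $n$, comparison with the last good index up to $n$ gives $S_n\le q_n+\eta+o(1)$. If there is a good index at or after $n$, comparison with the first one gives $q_n\le S_n+\eta+o(1)$, since the steps of $S$ are $o(1)$. If there is none, then $S_n=\langle m,m'\rangle+o(1)$. As $\eta$ is arbitrary, we have uniformly in $n$

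$$S_n=\min\{q_n,\langle m,m'\rangle\}+o(1)=\min\{q'_n,\langle m,m'\rangle\}+o(1). \tag{7.3}$$

Now take three centers. Suppose that $\langle m,m'\rangle$ and $\langle m,m''\rangle$ exceed some $x>0$ by a fixed amount. Choose $n$ with $q_n=x+o(1)$. By (7.3), both $m'_n$ and $m''_n$ equal $m_n+o(1)$. Hence

$$\langle m',m''\rangle\ge\langle m'_n,m''_n\rangle=x+o(1).$$

With (5.7), this proves (3.2).

### 7.3 The fluctuation-dissipation ratio

Let $m=m(t)$. Take the scalar product of $m=\sum_j\zeta_j+o(1)$ with $U'm_n^{\otimes r}$. Using (5.1) on the left,

$$\int_0^tG(t,s)\,\langle m_n,\sigma(s)\rangle^r\,ds=\int_0^{q_n}\frac{d(x^r)}{w(x)}+o(1). \tag{7.4}$$

For large $s$, positivity and (5.7) give

$$0\le\langle m_n,\sigma(s)-m(s)\rangle\le\langle m,\sigma(s)-m(s)\rangle=o(1).$$

So (7.3) implies

$$\langle m_n,\sigma(s)\rangle=\min\{q_n,\langle m,\sigma(s)\rangle\}+o(1).$$

For bounded $s$ this holds by Section 7.1. It is therefore uniform in $s\le t$.

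Substitute it in (7.4). The error is at most $o(1)\int G(t,s)\langle m,\sigma(s)\rangle\,ds$, and this integral is at most $1$ by (5.3). For $0<a\le1$, choose $q_n=\min(a,q)+o(1)$ and add the fast part (5.6). We find

$$\int_0^tG(t,s)\min\{C(t,s),a\}^r\,ds\to\int_0^a\chi(x)\,d(x^r).$$

The left side is $\int_0^a\chi_t(x)\,d(x^r)$, where $\chi_t$ is the left side of (3.1). Since $\chi_t$ is monotone and $\chi$ is continuous, $\chi_t\to\chi$ on $(0,1)$. This completes the proof of Theorem 2.

## 8 Measurable results

In the original SK variables, put $q_\infty=qc_0$. Theorem 1 says that the aging response has $X=3y\,\mathcal C$ for $q_\infty<\mathcal C<q$. The permanent response to early fields obeys

$$\int_0^\infty\mathcal C(\infty,s)\,\mathcal G(\infty,s)\,ds=y\,q_\infty^3 .$$

A fluctuation-dissipation plot that follows the Parisi curve above some overlap is therefore no evidence against strong ergodicity breaking. Either of the two loss-of-memory assumptions of Ref. [1] gives $q_\infty=0$, and with it $X=3y\,\mathcal C$ on the whole interval.

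In the spherical model one number tests the whole picture. If $C(t,0)$ stays above a positive value $c_{\rm rem}$, the limiting energy exceeds equilibrium by at least $c_{\rm rem}^2/2$. At $T=0$ the converse is complete: the energy predicted in Ref. [5] is reached if and only if $C(t,0)\to0$. Ultrametricity and the continuous distribution of effective temperatures then follow.

## 9 Discussion

Both proofs compare two pieces of information. The response equation and positivity force the response to be spread over overlaps at least as widely as in the Parisi solution, at suitably chosen times. The normalization of the correlation fixes the average of one function, $\sqrt{1-z}$ in Section 4 and $\psi$ in Section 6. When that function is strictly concave in the appropriate variable, no extra spread is allowed.

For the spherical model, concavity of $\psi$ as a function of $\xi''$ is the same as concavity of $1/w$. This is the condition for continuous replica symmetry breaking. It explains why dynamics and statics can agree here although they differ in pure models with $p\ge3$ [15].

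The special form (2.3) is used mainly in (6.2), to keep the auxiliary kernel positive. We have not extended that step to every mixture with $1/w$ concave.

## 10 Conclusions

We have derived the function $X$ of Ref. [1] from the SK asymptotic equations using only positivity and the existence of limits, and we have extended it to strong ergodicity breaking. For the spherical $2+p$ model we have shown, from the exact dynamics, that the approach to the equilibrium energy is governed by the remanent overlap alone.

Several questions remain open. We have not shown whether $C(t,0)$ tends to zero; the simulations of Ref. [7] suggest that in Ising models it does not. At $T>0$ we have not shown that the energy has a limit, and this is needed to pass from part (b) of Theorem 2 to part (c). Equation (3.1) does not control the response at vanishing overlap. Finally, Theorem 1 starts from the asymptotic equations near $T_c$. A proof for the microscopic Ising dynamics is still missing.

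## Appendix A

We prove (5.5)–(5.7) for $T>0$. At $T=0$, only the bound on $\mu$ needs proof, and it is given in Appendix B.

**Local equilibrium.** We follow the entropy-production argument of Ref. [19]. With probability tending to one, $|H|/N$ and the norm of the Hessian of $H$ are bounded on the sphere by a constant $\Lambda$ [20]. We work on this event.

Let $\rho_s$ be the density at time $s$, and put $v=-\nabla H-T\nabla\log\rho_s$. The free energy per spin decreases at the rate $\pi_N(s)=\mathbb E|v|^2/N$. Hence $\int_0^\infty\pi_N\,ds\le2\Lambda$.

Let $u(x)$ be the mean position after a time $t-s$, starting from $x$. The response is $G_N=\mathbb E\,{\rm div}\,u/N$. Integration by parts on the sphere gives

$$\partial_sC_N-TG_N=\frac1N\,\mathbb E\,[v\cdot u],\qquad (\partial_t+\partial_s)C_N=\frac1N\,\mathbb E\,[v\cdot\nabla(x\cdot u)] .$$

The first expression is bounded in absolute value by $\sqrt{\pi_N(s)}$. By the Bakry–Émery gradient estimate, the second is bounded by $(1+e^{\Lambda(t-s)})\sqrt{\pi_N(s)}$.

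Along a subsequence in $N$, the disorder averages of $\pi_N\,ds$ converge vaguely to a finite measure. Its mass beyond time $s$ vanishes as $s\to\infty$. Therefore, for bounded $\tau\ge0$ and uniformly in $t\ge s+\tau$,

$$C(t,s+\tau)-C(t,s)-T\int_s^{s+\tau}G(t,u)\,du\to0\qquad(s\to\infty). \tag{A.1}$$

Also $C(t+\tau,s+\tau)-C(t,s)\to0$ when $t-s$ stays bounded.

By comparison, $G(t,s)\le e^{2w(1)(t-s)}$. By (2.5) and its adjoint, $G$ is Lipschitz on strips of bounded $t-s$. So every sequence of times tending to infinity has a subsequence around which $C$ and $G$ converge locally uniformly to functions $\bar C(\tau)$ and $\bar G(\tau)=-\beta\bar C'(\tau)$ of the time difference. The response equation at $\tau=0$ shows that the limit of $\mu$ is a constant, $\bar\mu$.

Since $\bar G\ge0$, the function $\bar C$ decreases to some $\bar q<1$. Put $\bar\chi=\beta(1-\bar q)$. In Laplace transform the response equation reads

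$$1/\hat G(z)=z+\bar\mu-\hat\Sigma(z). \tag{A.2}$$

Letting $z\to0$ gives $\bar\mu=1/\bar\chi+\beta(\xi'(1)-\xi'(\bar q))$. Subtracting this from (A.2),

$$1/\hat G(z)-1/\bar\chi\ge\xi''(\bar q)\big(\bar\chi-\hat G(z)\big).$$

Hence $\bar\chi\,w(\bar q)\le1$, which means $\bar q\ge q>0$.

**The center.** Put $D(t,s)=C(t,s)-\langle\Pi_\theta\sigma(t),\Pi_\theta\sigma(s)\rangle$. It vanishes unless both times exceed $\theta$. By (5.1),

$$D=2T\,G\,\mathbf 1_{>\theta}\,G^{\top}+G\big[\xi'(C)-\xi'(C-D)\big]G^{\top} .$$

This Volterra equation involves only times after $\theta$, so it passes to the limit. With times measured from $\theta$, its solution is $\bar C(|\tau-\tau'|)-\bar C(\tau+\tau')$.

To check this, note that the double Laplace transform of $\varphi(|\tau-\tau'|)-\varphi(\tau+\tau')$ is

$$\frac{2\,[z'\hat\varphi(z')-z\hat\varphi(z)]}{z'^2-z^2}.$$

Applying this to $\varphi=\bar C$ and $\varphi=\xi'(\bar C)$ reduces the equation to

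$$\hat G(z)-\hat G(z')=\hat G(z)\hat G(z')\big[z'-z+\hat\Sigma(z)-\hat\Sigma(z')\big],$$

which follows from (A.2). Thus

$$\langle\Pi_\theta\sigma(\theta+\tau),\Pi_\theta\sigma(\theta+\tau')\rangle\to\bar C(\tau+\tau'). \tag{A.3}$$

Take $\theta=t-L$. Then $|m|^2=\bar q+o(1)$. The integrand of (5.6) vanishes for $u\le\theta$, and the remaining integral tends to

$$\int_0^L\bar G(\tau)\big[\varphi(\bar C(\tau))-\varphi(\bar C(2L-\tau))\big]\,d\tau .$$

This proves (5.6), with $\bar q$ in place of $q$.

**The plateau.** Apply $\Pi_\theta$ to (5.4), holding $\theta$ fixed:

$$\frac{d}{dt}\Pi_\theta\sigma(t)=\nabla\mathcal E(m)-\mu m+\int_\theta^tG(t,s)\big[\xi''(C(t,s))-\xi''(\langle m,\sigma(s)\rangle)\big]\,\Pi_\theta\sigma(s)\,ds .$$

By (A.3), $\Pi_\theta\sigma(s)=m+o(1)$ for bounded $|t-s|$. The left side is uniformly continuous in $t$, so it is $o(1)$. The integral equals $\big[\beta(\xi'(1)-\xi'(\bar q))-\bar\chi\,\xi''(\bar q)\big]m+o(1)$. Hence

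$$\nabla\mathcal E(m)=\big(1/\bar\chi+\bar\chi\,\xi''(\bar q)\big)\,m+o(1).$$

By Appendix B the coefficient is at most $2w(\bar q)$. This forces $\bar\chi\,w(\bar q)=1$, so $\bar q=q$ and $\bar\mu=2w(q)+J[\xi'']$.

Given $\bar\mu$, the response equation and the FDT determine $\bar C$ uniquely. The limits are therefore independent of the subsequence, and (5.5) and (5.6) follow.

**Distant times.** For bounded $t-s$, (5.7) follows from (A.3). Suppose $t-s\to\infty$, and let $\bar\sigma$ be the average of $\sigma$ over $[s,s+L]$. By (A.3), $\bar\sigma=m(s)+o(1)$. By (A.1) and $G\ge0$,

$$C(t,s)\le\langle\sigma(t),\bar\sigma\rangle+o(1)=\langle\sigma(t),m(s)\rangle+o(1).$$

The reverse inequality holds because $0\le m(s)\le\sigma(s)$. In these scalar products $\sigma(t)$ may be replaced by $m(t)$, since $s\le t-L$. Finally $\langle m(t),m(s)\rangle\le q+o(1)$. This proves (5.7).

## Appendix B

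We show that an approximate critical point in $V$ cannot be strictly stable. This is a counterpart of the result of Huang and Sellke [13] that Langevin dynamics does not find stable wells.

Let $|m|^2=\bar q\le1$ and $|\nabla\mathcal E(m)-\lambda m|\le\eta$. We claim that, for every $0<d<\bar q$,

$$\lambda\le2w(\bar q)+\Lambda'\sqrt d+\eta/\sqrt d, \tag{B.1}$$

where $\Lambda'$ depends only on $\xi$.

Let $\Gamma$ multiply each tree by $\rho^{\#\text{leaves}}$, so that $\Gamma\Psi(v)=\Psi(\Gamma v)$. Put $A=1-\Gamma$. By continuity we can choose $\rho\in(0,1)$ with $\langle m,Am\rangle=d$. Since $|Am|\le\sqrt d$,

$$\lambda d\le\langle Am,\Psi(m)\rangle+\langle m,D\Psi(m)\,Am\rangle+\eta\sqrt d .$$

Let $A_I$ act as $A$ on the tensor factors in $I\subset\{1,\dots,r\}$. Expanding $\Gamma^{\otimes r}$ gives

$$D\Psi(m)\,Am=A\Psi(m)+\sqrt{\varepsilon/r}\;U'\sum_{|I|\ge2}(-1)^{|I|}A_I\,m^{\otimes r} .$$

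By Cauchy–Schwarz,

$$\langle m,A\Psi(m)\rangle^2\le d\,\big(\xi'(\bar q)-\xi'(\bar q-d)\big)\le d^2\,\xi''(\bar q).$$

For the other terms, $0\le A_I\le1-\Gamma^{\otimes r}$ implies $\langle U'^*m,A_IU'^*m\rangle\le d$. Also $\langle m^{\otimes r},A_Im^{\otimes r}\rangle\le d^2$. Each of these terms is therefore $O(d^{3/2})$, which proves (B.1).

Letting $\eta\to0$ and then $d\to0$ gives the bound used in Appendix A. At $T=0$, take $m=\sigma(t)$, $\lambda=\mu(t)$ and $\eta=|\dot\sigma(t)|\to0$. This gives $\limsup\mu\le2w(1)$, as required in (5.5).

## References

[1] L. F. Cugliandolo and J. Kurchan, J. Phys. A **27**, 5749 (1994); cond-mat/9311016.

[2] S. Franz and M. Mézard, Europhys. Lett. **26**, 209 (1994).

[3] S. Franz, M. Mézard, G. Parisi and L. Peliti, Phys. Rev. Lett. **81**, 1758 (1998).

[4] A. Altieri, G. Biroli and C. Cammarota, J. Phys. A **53**, 375006 (2020); Y. Kabashima, arXiv:2610.05557.

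[5] J. Lang, V. Citro, L. Leuzzi and F. Ricci-Tersenghi, arXiv:2608.20623.

[6] L. Berthier, J.-L. Barrat and J. Kurchan, cond-mat/0006161.

[7] M. Bernaschi, A. Billoire, A. Maiorano, G. Parisi and F. Ricci-Tersenghi, PNAS **117**, 17522 (2020).

[8] G. Folena, S. Franz and F. Ricci-Tersenghi, Phys. Rev. X **10**, 031045 (2020); G. Folena and F. Zamponi, SciPost Phys. **15**, 109 (2023).

[9] G. Ben Arous, A. Dembo and A. Guionnet, Probab. Theory Relat. Fields **120**, 1 (2001); **136**, 619 (2006).

[10] A. Dembo, A. Guionnet and C. Mazza, math/0609546; A. Dembo and E. Subag, arXiv:1908.01126 and arXiv:2503.23342.

[11] M. Sellke, Commun. Pure Appl. Math. **77**, 4065 (2024).

[12] B. Huang and M. Sellke, Commun. Pure Appl. Math. **78**, 60 (2025).

[13] B. Huang and M. Sellke, arXiv:2501.06427.

[14] Th. M. Nieuwenhuizen, Phys. Rev. Lett. **74**, 4289 (1995); M. Talagrand, Probab. Theory Relat. Fields **134**, 339 (2006).

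[15] A. Crisanti, H. Horner and H.-J. Sommers, Z. Phys. B **92**, 257 (1993); L. F. Cugliandolo and J. Kurchan, Phys. Rev. Lett. **71**, 173 (1993).

[16] J. Esterle, in *Radical Banach Algebras and Automatic Continuity*, Lecture Notes in Mathematics 975 (Springer, 1983).

[17] C. Jones and L. Pesenti, arXiv:2404.07881.

[18] E. Subag, Commun. Pure Appl. Math. **74**, 1021 (2021); A. El Alaoui, A. Montanari and M. Sellke, Ann. Probab. **49**, 2922 (2021).

[19] L. F. Cugliandolo, D. S. Dean and J. Kurchan, Phys. Rev. Lett. **79**, 2168 (1997).

[20] G. Ben Arous, R. Gheissari and A. Jagannath, Commun. Math. Phys. **373**, 1011 (2020).
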